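\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\vhi}{\varphi}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{s_\mathrm{m}}
\newcommand{\dsm}{\dot s_\mathrm{m}}
\newcommand{\fc}{f_\mathrm{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{True kink in the large deviation function for entropy production of
  driven interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For one particle driven along a periodic potential, the large deviation
  function for entropy production has a ``kink'' at zero that is rounded at any
  positive temperature. We prove that it turns into a true singularity when
  many particles are coupled by springs. This holds in every dimension
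  including one, for every spring constant and every force above the critical
  one, below a temperature that does not depend on the particle number. The
  rounding is exponentially small in this number, and the jump of the slope
  lies between two explicit bounds. In contrast, smooth periodic interactions
  of bounded total strength produce no such singularity at any positive
  temperature.
\end{abstract}

\maketitle

% ---- Introduction ----

Over long times, the entropy produced in a nonequilibrium steady state
concentrates around its mean. How unlikely other values are is measured by the
large deviation function~\cite{touc09}. The fluctuation theorem fixes the odd
part of this function~\cite{gall95,kurc98,lebo99}, whereas the even part depends
on the dynamics. For a colloidal particle driven along a periodic potential,
Mehl, Speck, and Seifert found numerically that the slope changes abruptly,
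though smoothly, at zero entropy production~\cite{mehl08}. They asked whether,
and to what extent, this ``kink'' persists in interacting systems.

The single particle is now well understood. Its kink becomes sharp in the limit
of vanishing noise and is rounded
otherwise~\cite{spec12,nyaw16,proe19,tizo20}. For interacting systems, Dorosz
and Pleimling computed rounded kinks on small lattices and attributed them to
the fluctuation theorem~\cite{doro11}. As pointed out in Ref.~\cite{spec12},
however, that theorem does not constrain the even part. A special situation
arises in bulk-driven exclusion processes, where a jam lowers the current at a
cost that does not grow with the system size~\cite{bodi06,laza17,chle18}. On the
extensive scale, the large deviation function then vanishes between zero and the
mean, and the symmetry forces a corner. To our knowledge, it has remained open
whether the kink of Ref.~\cite{mehl08} can become singular at fixed noise
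strength, with zero entropy production having an extensive cost.

In this paper, we answer the question for two classes of interactions. First, we
couple $N$ particles by springs, which yields the overdamped Frenkel--Kontorova
model~\cite{brau98}. We prove that, above the critical force and at a fixed low
temperature, the slope of the large deviation function per particle jumps in the
limit $N\to\infty$. We then compare with periodic interactions, which allow the
particles to slip past each other, and prove that the jump is absent.

% ---- System ----

The particles are labeled by the $N\geqslant2$ sites of a connected graph. For a
set of sites $A$, we write $|A|$ for its size and $A^r$ for the set of sites
within distance $r$ of it. We only assume that $|\{i\}^r|\leqslant K(1+r)^d$
with fixed $K$ and $d$. This covers chains and hypercubic lattices with open or
periodic boundaries. The positions $\vhi_i\in\mathbb R$ obey
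\begin{equation}
  \label{eq:lang}
  \partial_t\vhi_i = F_i + \zeta_i, \qquad F_i = f - \partial_iU,
\end{equation}
with Gaussian white noise of zero mean and correlations
$\mean{\zeta_i(t)\zeta_j(t')}=2T\delta_{ij}\delta(t-t')$. The energy is
\begin{equation}
  \label{eq:U}
  U = \sum_i V(\vhi_i) + \frac{\kappa}{2}\sum_{\mean{ij}}(\vhi_i-\vhi_j)^2
\end{equation}
with $\kappa>0$ and a smooth $2\pi$-periodic potential $V$. Configurations that
differ by a common shift of $2\pi$ are identified. We call the resulting space
$M_0$.

We assume that $V'$ reaches its maximum, the critical force $\fc$, at only one
point per period, and that this maximum is nondegenerate. We place the origin
there and consider forces $f>\fc$. With
\begin{equation*}
  g \equiv f-\fc > 0, \qquad u(\vhi) \equiv \fc-V'(\vhi) \geqslant 0,
\end{equation*}
the force reads $F_i=\kappa y_i+u(\vhi_i)+g$. Here,
$y_i\equiv(\Delta\vhi)_i=\sum_{j\sim i}(\vhi_j-\vhi_i)$ is the lattice
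Laplacian, with the sum running over the neighbors of $i$.

% ---- LDF ----

As in Ref.~\cite{mehl08}, we omit the change of the state function $U$ from the
entropy production. It then becomes $\sm=fX/T$ with the total displacement
$X\equiv\sum_i[\vhi_i(t)-\vhi_i(0)]$. Its mean rate is $\mean{\dsm}=Nf\bar v/T$.
Since $\sum_iy_i=0$, the mean velocity obeys
$g\leqslant\bar v\leqslant g+\max u$. The large deviation function of
$\sig\equiv\sm/(\mean{\dsm}t)$ is the Legendre transform
\begin{gather*}
  h(\sig) = \sup_\lam\left[\al(\lam)-\lam\mean{\dsm}\sig\right], \\
  \al(\lam) \equiv \lim_{t\to\infty}-\frac1t\ln\mean{e^{-\lam\sm}}.
\end{gather*}

The usual symmetrization of the Fokker--Planck operator turns the generating
function into the matrix element
\begin{equation}
  \label{eq:gen}
  \mean{e^{-\lam\sm}}
  = \langle\rho_\mathrm{s}e^{U/2T}|e^{-t\hat H_p}|e^{-U/2T}\rangle,
\end{equation}
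where $\rho_\mathrm{s}$ is the stationary density, $p\equiv f(1/2-\lam)$, and
\begin{equation}
  \label{eq:H}
  \hat H_p \equiv -T\sum_i\left(\partial_i+\frac pT\right)^2 + Q, \quad
  Q \equiv \frac{|F|^2}{4T}+\frac{\nabla\cdot F}{2}.
\end{equation}
Using $\sum_iy_i=0$ once more, we find
\begin{gather}
  \label{eq:Q}
  Q = Q_0 + \frac1T\sum_iw_i + \frac12\sum_iu'(\vhi_i), \\
  \label{eq:w}
  w_i \equiv \frac14[\kappa y_i+u(\vhi_i)]^2 + \frac g2u(\vhi_i) \geqslant 0.
\end{gather}
The constant is $Q_0=Ng^2/4T-\kappa N_\mathrm{b}$, where $N_\mathrm{b}$ is the
number of springs.

Since $Q$ grows at infinity in $M_0$, the operator $e^{-t\hat H_p}$ is compact.
Its kernel is positive. Hence, the lowest eigenvalue $E(p)$ of $\hat H_p$ is
real, simple, and analytic in $p$. It sets the decay of every matrix element
between nonzero, nonnegative, square integrable functions. Both functions in
Eq.~\eqref{eq:gen} qualify, because they are the lowest eigenfunctions of
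$\hat H_{\mp f/2}$. Therefore, $\al(\lam)=E(p)$~\footnote{For
  $0\leqslant\lam\leqslant1$, the total entropy production~\cite{seif05}, with
  all boundary terms included, has the same $\al(\lam)$. The two functions in
  Eq.~\eqref{eq:gen} are then replaced by weighted geometric means of
  themselves, which are square integrable by H\"older's inequality.}.

The eigenvalue is concave. It is also even, since
$\hat H_p^\dagger=\hat H_{-p}$. We can thus write
\begin{gather}
  \label{eq:split}
  h(\sig) = E(0) - \frac{\mean{\dsm}}{2}\sig + \frac NT I(\bar v\sig), \\
  \label{eq:I}
  I(v) \equiv \sup_p\left\{pv-\frac TN[E(0)-E(p)]\right\}.
\end{gather}
The function $I$ is even and convex with $I(0)=0$. A kink of $h$ at $\sig=0$ is
a corner of $I$, which in turn corresponds to a plateau of $E(p)$.

% ---- main result ----

Our main result involves the two constants
\begin{equation}
  \label{eq:ppm}
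  p_- \equiv \int_0^{2\pi}\frac{\dd\vhi}{2\pi}\sqrt{\frac{gu}{2}}, \qquad
  p_+ \equiv \int_0^{2\pi}\frac{\dd\vhi}{2\pi}\sqrt{\frac{gu}{2}+\frac{u^2}{4}},
\end{equation}
which obey $0<p_-<p_+<f/2$.

\emph{For every $\kappa>0$, $f>\fc$, and $0<p_0<p_-$, there are positive
constants $T_\ast$, $c$, and $C$ such that the following holds for all
$0<T\leqslant T_\ast$, all $N$, and all graphs with the given $K$ and $d$. The
eigenvalue is flat,
\begin{equation}
  \label{eq:flat}
  0 \leqslant \al(1/2)-\al(\lam) \leqslant e^{-cN/T} \quad\text{for}\quad
  |\lam-\tfrac12|\leqslant\frac{p_0}{f}.
\end{equation}
For all $v$, the even part of the large deviation function obeys
\begin{equation}
  \label{eq:kink}
  p_0|v|-e^{-cN/T} \leqslant I(v) \leqslant p_+|v|+\frac{v^2}{4}+CT.
\end{equation}
At zero entropy production,
\begin{equation}
  \label{eq:curv}
  \left|h(0)-\frac{Ng^2}{4T}\right| \leqslant CN, \qquad
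  h''(0) \geqslant e^{cN/T}.
\end{equation}}

To see what this implies, let $N\to\infty$ at fixed $T$. The functions $I$ are
convex and locally bounded, so they converge along subsequences. By
Eq.~\eqref{eq:kink} and convexity, every limit has a corner with
\begin{equation}
  \label{eq:slope}
  p_0 \leqslant I'(0^+) \leqslant \min_{v>0}\frac{I(v)}{v}
  \leqslant p_++\sqrt{CT}.
\end{equation}
The slope of $h/\mean{\dsm}$ therefore jumps by $2I'(0^+)/f>0$ at $\sig=0$.

% ---- strategy ----

The operator~\eqref{eq:H} describes a quantum lattice system in an imaginary
vector potential~\cite{hata96}. The plateau~\eqref{eq:flat} resembles the
insensitivity of an insulator to a twist of the boundary
conditions~\cite{kohn64,fuku98,wata18}. We do not assume a spectral gap,
however, and the springs need not be a weak perturbation of the kind treated in
Ref.~\cite{yaro06}. Instead, we use a Peierls argument~\cite{peie36}. The
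potential $\sum_iw_i$ vanishes when all particles sit at the point of minimal
force. We will show that a rearrangement which starts and ends in this state
produces no displacement unless it involves every particle, and that such
rearrangements are exponentially rare.

From here on, $T\leqslant1$. The letter $C$ denotes constants that may change
from line to line and depend only on $V$, $f$, $\kappa$, $K$, $d$, and $p_0$.
Let $\eta_i\in[-\pi,\pi)$ be the angle $\vhi_i$ modulo $2\pi$. Our assumptions
on $V$ give $\eta^2/C\leqslant u(\eta)\leqslant C\eta^2$ and
$u'^2\leqslant Cu$. With $g>0$, it follows that
\begin{equation}
  \label{eq:wbounds}
  \frac{y_i^2+\eta_i^2}{C} \leqslant w_i \leqslant C(y_i^2+\eta_i^2), \qquad
  |\nabla w_i|^2 \leqslant Cw_i.
\end{equation}

% ---- local energy bound ----

In the first step, we bound the energy stored in an arbitrary set of sites. For
this purpose, we need to modify states locally, which the relation
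$y=\Delta\vhi$ does not permit. We therefore enlarge the configuration space.
Let $M$ consist of all pairs $(\eta,y)$ of $N$ angles and $N$ real numbers for
which
\begin{equation}
  \label{eq:nu}
  \nu \equiv (y-\Delta\eta)/2\pi \in \Z^N.
\end{equation}
The derivative $\partial_j$ turns the angle $\eta_j$ and moves $y$ along
continuously, $\partial_jy_i=\Delta_{ij}$. Integration over $M$ means
integrating over $\eta$ and summing over the allowed $y$.

The connected components $M_q$ of $M$ are parametrized by $\vhi$ through
$y=\Delta\vhi+2\pi q$ with $q\in\Z^N$. Each is a copy of $M_0$, and $M_q$ is the
physical component $M_0$ precisely if $q\in\Delta\Z^N$. We define $\hat H_p$ on
all of $M$ through Eqs.~\eqref{eq:Q} and~\eqref{eq:w}. Let $E_\ast$ be the
bottom of the spectrum of $\hat H_0$ on $M$. We claim that for every $0<\eps<1$
there is a constant $C_\eps$, independent of $N$ and $T$, such that for all sets
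$A$
\begin{equation}
  \label{eq:local}
  \hat H_0 - \frac{1-\eps}{T}\sum_{i\in A}w_i \geqslant E_\ast - C_\eps|A|.
\end{equation}

It suffices to test this inequality on a normalized, real, smooth function
$\psi$ of compact support. Put $W(B)\equiv\int\psi^2\sum_{i\in B}w_i$. For a set
of sites $B$, we replace $\psi$ by
\begin{equation}
  \label{eq:replace}
  \tilde\psi \equiv \bar\psi\prod_{i\in B}a(\eta_i)\prod_{i\in B^1}\beta(y_i).
\end{equation}
Here, $\bar\psi^2$ is $\psi^2$ integrated over the $\eta_i$ with $i\in B$ and
summed over the $y_i$ with $i\in B^1$. This is well defined because the allowed
values of the remaining $y_i$ do not depend on the angles in $B$. The function
$a$ is a normalized bump of width $\sqrt T$, so that
$\int\eta^2a^2\leqslant CT$ and $\int a'^2\leqslant C/T$. The smooth function
$\beta$ equals $1$ for $|y|\leqslant\pi/2$, vanishes for $|y|\geqslant3\pi/2$,
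and obeys $\sum_{l\in\Z}\beta(y+2\pi l)^2=1$. Consequently, $\tilde\psi$ is
normalized. The joint distribution of the $\eta_i$ outside $B$ and the $y_i$
outside $B^1$ is unchanged.

Consider first the kinetic energy $T\int|\nabla\tilde\psi|^2$. Cross terms
containing a single derivative of $\beta$ vanish upon summing over $y$, since
$\sum_l\beta\beta'(y+2\pi l)=0$. By the Cauchy--Schwarz inequality, the
derivatives of $\bar\psi$ contribute at most $T\int|\nabla\psi|^2$. The
derivatives of $a$ and $\beta$ contribute at most $C|B^1|$.

In the potential energy, the terms $u'/2$ change by at most $C|B|$, and the
means of the $w_i$ outside $B^1$ do not change. Wherever $\beta(y_i)\neq0$, the
value $|y_i|$ is at most three times the distance of $(\Delta\eta)_i$ from
$2\pi\Z$. On the support of $\tilde\psi$, Eq.~\eqref{eq:wbounds} thus gives
\begin{equation*}
  \sum_{i\in B^1}w_i \leqslant C\sum_{j\in B^2}\eta_j^2.
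\end{equation*}
In the state $\tilde\psi$, each $j\in B$ adds at most $CT$ to the mean of the
right hand side. The other sites together add at most $C[W(B^2)-W(B)]$. Since the
energy of $\tilde\psi$ is at least $E_\ast$, there is a constant $C_1$ with
\begin{multline}
  \label{eq:cut}
  E_\ast \leqslant \langle\psi|\hat H_0|\psi\rangle - \frac{W(B)}{T} \\
  + \frac{C_1}{T}[W(B^2)-W(B)] + C_1|B^1|.
\end{multline}

The boundary term is removed by a variant of the hole-filling
trick~\cite{widm71}. We insert $B=A^{2r}$ and average over $r=0,1,\dots$ with
weights $(1-\vartheta)\vartheta^r$, where $\vartheta\equiv C_1/(C_1+\eps)$. The
average $\bar W$ of $W(A^{2r})$ is at least $W(A)$, and the average of
$W(A^{2r+2})$ is at most $\bar W/\vartheta$. The second and third term in
Eq.~\eqref{eq:cut} therefore add up to at most $-(1-\eps)W(A)/T$. The last term
averages to at most $C_\eps|A|$, because $|A^{2r+1}|\leqslant K(2r+2)^d|A|$. This
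proves Eq.~\eqref{eq:local}.

% ---- one time step ----

In the second step, we convert this static bound into a bound on the propagation
over one unit of time. Since $p_0<p_-$, we can choose $\eps>0$, $\eta_0>0$, and
a smooth nondecreasing staircase $\Theta(\vhi)$ with periodic derivative such
that
\begin{gather}
  \label{eq:stair1}
  \Theta'^2 \leqslant (1-3\eps)gu/2, \\
  \label{eq:stair2}
  \Theta(2\pi m+\eta) = 2\pi p_1m \quad\text{for}\quad
  m\in\Z,\; |\eta|\leqslant\eta_0,
\end{gather}
with $p_1>p_0$. To construct it, take for $\Theta'$ the square root of the right
hand side of Eq.~\eqref{eq:stair1} and cut it off smoothly near $2\pi\Z$.

We call site $i$ \emph{at rest} if $w_j<w_\ast$ for all $j\in\{i\}^1$. By
Eqs.~\eqref{eq:wbounds} and~\eqref{eq:nu}, we can fix $w_\ast>0$ so small that a
site at rest has $|\eta_i|\leqslant\eta_0$ and $\nu_i=0$. The bounded function
\begin{equation*}
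  Y_i \equiv \sum_{j\in\{i\}^1}w_\ast\tanh(w_j/w_\ast)
\end{equation*}
is at least $w_\ast/2$ whenever $i$ is not at rest.

For a set of sites $S$, signs $s_i=\pm1$, and $\gamma>0$, we define
$\Psi\equiv\sum_{i\in S}s_i\Theta(\vhi_i)$,
$\Omega\equiv\gamma\sum_{i\in S}Y_i$, and
\begin{equation*}
  \hat G \equiv e^{(\Omega-\Psi)/T}e^{-\hat H_0}e^{(\Omega+\Psi)/T}.
\end{equation*}
Although $\Psi$ is multivalued on $M$, the operator $\hat G$ is well defined
because only increments of $\Psi$ along paths enter. We estimate its norm by the
method of exponential weights~\cite{agmo82,davi87}. Put
$\Phi_\tau\equiv\Psi+(1-2\tau)\Omega$. The function
$\chi_\tau\equiv e^{-\Phi_\tau/T}e^{-\tau\hat H_0}e^{\Phi_0/T}\chi_0$ satisfies
$\chi_1=\hat G\chi_0$. An integration by parts yields
\begin{equation}
  \label{eq:agmon}
  \frac12\partial_\tau\|\chi_\tau\|^2
  = -\langle\chi_\tau|\hat H_0-\frac{|\nabla\Phi_\tau|^2+2\Omega}{T}
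  |\chi_\tau\rangle.
\end{equation}

For $0\leqslant\tau\leqslant1$, we have
$|\nabla\Phi_\tau|^2\leqslant(1+\eps)|\nabla\Psi|^2+(1+1/\eps)|\nabla\Omega|^2$.
By Eq.~\eqref{eq:stair1}, the first term is at most $(1-2\eps)\sum_{i\in S}w_i$.
Eq.~\eqref{eq:wbounds} and the bounded number of neighbors give
$\Omega\leqslant C\gamma\sum_{i\in S^1}w_i$ and
$|\nabla\Omega|^2\leqslant C\gamma^2\sum_{i\in S^1}w_i$. We can thus fix
$\gamma$, independently of $S$, $N$, and $T$, such that
\begin{equation*}
  |\nabla\Phi_\tau|^2+2\Omega \leqslant (1-\eps)\sum_{i\in S^1}w_i.
\end{equation*}
Inserting Eq.~\eqref{eq:local} with $A=S^1$ into Eq.~\eqref{eq:agmon}, we obtain
on every component $M_q$
\begin{equation}
  \label{eq:G}
  \|\hat G\| \leqslant e^{-E_\ast+C|S|}.
\end{equation}

% ---- trajectories ----

In the third step, we turn to trajectories of integer duration $n$ in a
component $M_q$. For a normalized $\psi\geqslant0$, the Feynman--Kac formula
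reads
\begin{equation}
  \label{eq:Z}
  Z_n(p) \equiv \langle\psi|e^{-n\hat H_p}|\psi\rangle
  = \int\dd\mathcal P\; e^{pX/T}.
\end{equation}
The positive measure $\mathcal P$ is that of free Brownian paths with diffusion
coefficient $T$, weighted by $\psi(\vhi(0))\psi(\vhi(n))\exp(-\int_0^nQ\,\dd t)$.
At integer times $k$, we write $\vhi_i(k)=2\pi m_{ik}+\eta_i(k)$. The
integers~\eqref{eq:nu} then are $\nu_k=\Delta m_k+q$.

We divide space-time into cells $(i,k)$ with $0\leqslant k<n$. Let
$\delta m_{ik}$ and $\delta\Theta_{ik}$ be the increments of $m_i$ and
$\Theta(\vhi_i)$ between the times $k$ and $k+1$. A cell is \emph{inactive} if
site $i$ is at rest at both times and $\delta m_{ik}=0$. In this case,
$\delta\Theta_{ik}=0$. All other cells are \emph{active}.

For $|p|\leqslant p_0$, every active cell satisfies
\begin{equation}
  \label{eq:cell}
  \frac{p}{p_1}\delta\Theta_{ik} \leqslant
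  |\delta\Theta_{ik}| + \gamma[Y_i(k)+Y_i(k+1)] - c_0
\end{equation}
with $c_0\equiv\min\{\gamma w_\ast/2,2\pi(p_1-p_0)\}$. Indeed, either the site
is not at rest at one of the two times, so that the bracket is at least
$w_\ast/2$, or else $|\delta\Theta_{ik}|\geqslant2\pi p_1$ by
Eq.~\eqref{eq:stair2}.

Now fix any set of cells $\Gamma$, and let $1_\Gamma$ indicate that all of them
are active. We apply Eq.~\eqref{eq:cell} to each cell of $\Gamma$, use
$e^{|x|}\leqslant e^x+e^{-x}$, and then drop the indicator. For each of the
$2^{|\Gamma|}$ choices of signs, the path integral becomes a matrix element
$\langle\psi|\hat G_0\cdots\hat G_{n-1}|\psi\rangle$, where $\hat G_k$ belongs
to the set $S=\{i:(i,k)\in\Gamma\}$. Eq.~\eqref{eq:G} therefore yields
\begin{equation}
  \label{eq:peierls}
  \int\dd\mathcal P\;1_\Gamma\exp\Big(\frac{p}{p_1T}
  \sum_{(i,k)\in\Gamma}\delta\Theta_{ik}\Big)
  \leqslant \xi_0^{|\Gamma|}e^{-nE_\ast}
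\end{equation}
with $\xi_0\equiv2e^{C-c_0/T}$.

% ---- clusters ----

In the fourth step, we identify the active cells that carry displacement. Two
cells are adjacent if their sites are at most two bonds apart and their times
differ by at most one. The connected components of the set of active cells are
called clusters. A cell is adjacent to at most $L\equiv3^{d+1}K$ others. A
connected set of $\ell$ cells can be traversed in fewer than $2\ell$ steps along
a spanning tree, so at most $L^{2\ell}$ such sets contain a given cell. We put
$\xi\equiv L^2\xi_0$ and choose $T_\ast$ so small that
$2\xi\leqslant e^{-cT^{-1}}$ for $T\leqslant T_\ast$, with $c\equiv c_0/2$. In
particular, $\xi<1/2$.

The integers $\nu$ obey the balance equation
\begin{equation}
  \label{eq:balance}
  \nu_{i,k+1}-\nu_{ik} = \sum_{j\sim i}(\delta m_{jk}-\delta m_{ik}).
\end{equation}
We assign a nonzero $\delta m_{ik}$ to the cluster containing $(i,k)$. If
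$\nu_{ik}\neq0$, then the cells $(i,k-1)$ and $(i,k)$, as far as they exist, are
active, and we assign $\nu_{ik}$ to their common cluster. For given $i$ and $k$,
all nonzero variables in Eq.~\eqref{eq:balance} belong to mutually adjacent
cells and hence to one cluster. The equation thus holds for each cluster $\cC$
separately. Summing it over $k$ leads to
\begin{equation}
  \label{eq:harm}
  \Delta D^\cC = \nu^\cC_n-\nu^\cC_0, \qquad
  D^\cC_i \equiv \sum_{k:(i,k)\in\cC}\delta m_{ik},
\end{equation}
where $\nu^\cC$ retains only the entries assigned to $\cC$.

Eq.~\eqref{eq:harm} first disposes of the unphysical components. Suppose that no
cluster extends from $k=0$ to $k=n-1$. Summing over the clusters that meet $k=0$
then shows that $\nu_0\in\Delta\Z^N$, and hence that $q\in\Delta\Z^N$. For
$M_q\neq M_0$, every trajectory must therefore contain a cluster of at least $n$
cells that meets $k=0$. Eq.~\eqref{eq:peierls} with $p=0$ gives
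\begin{equation*}
  Z_n(0) \leqslant N\sum_{\ell\geqslant n}\xi^\ell e^{-nE_\ast}
  \leqslant 2N\xi^ne^{-nE_\ast}.
\end{equation*}
Letting $n\to\infty$, we see that the lowest eigenvalue on each such component
is at least $E_\ast+\ln2$. The bottom of the spectrum is thus attained on the
physical component, $E_\ast=E(0)$.

On $M_0$, we choose $\psi$ supported on configurations in which all sites are at
rest. Then $\nu_0=\nu_n=0$, and Eq.~\eqref{eq:harm} becomes $\Delta D^\cC=0$. On
a connected graph, this forces $D^\cC_i$ to be independent of $i$. A cluster
with fewer than $N$ cells misses at least one site and therefore has $D^\cC=0$.
Moreover, the cells of $\cC$ at a given site form runs in time that begin and
end with this site at rest. By Eq.~\eqref{eq:stair2}, we obtain
\begin{equation*}
  \sum_{(i,k)\in\cC}\delta\Theta_{ik} = 2\pi p_1\sum_iD^\cC_i = 0
  \quad\text{for}\quad |\cC|<N.
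\end{equation*}

Since $\Theta(\vhi)-p_1\vhi$ is bounded, $p_1X$ differs from the sum of all
$\delta\Theta_{ik}$ by at most $CN$. Only the union $\Gamma$ of the clusters
with at least $N$ cells contributes to that sum. We add up
Eq.~\eqref{eq:peierls} over all possible such unions, including the empty one.
With $\cC$ running over all connected sets of at least $N$ cells, the result is
\begin{equation*}
  \begin{split}
    Z_n(p) &\leqslant e^{CN/T}e^{-nE(0)}\prod_\cC\left(1+\xi_0^{|\cC|}\right) \\
    &\leqslant e^{CN/T}\exp\left[-nE(0)+2nN\xi^N\right].
  \end{split}
\end{equation*}
For $n\to\infty$, it follows that
$E(0)-E(p)\leqslant2N\xi^N\leqslant(2\xi)^N\leqslant e^{-cN/T}$ whenever
$|p|\leqslant p_0$. Since $E$ is even and concave, we also have
$E(p)\leqslant E(0)$. This proves Eq.~\eqref{eq:flat}. Inserting $p=\pm p_0$
into Eq.~\eqref{eq:I} gives the lower bound in Eq.~\eqref{eq:kink}.

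% ---- upper bound ----

For the upper bound, we compare the Brownian paths in Eq.~\eqref{eq:Z} with a
trial diffusion that has the same noise and a drift $b$. Girsanov's formula and
Jensen's inequality give
\begin{equation}
  \label{eq:jensen}
  E(p) \leqslant \lim_{t\to\infty}\frac1t\int_0^t\dd\tau\,
  \Big\langle\frac{|b|^2}{4T}+Q-\frac pT\sum_ib_i\Big\rangle_b,
\end{equation}
provided that the contributions of the two end points stay bounded. We take
$\vhi_i=x(t)+z_i(t)$ with a prescribed path $x(t)$ and $b_i=\dot x-z_i$. The
$z_i$ are then independent stationary Ornstein--Uhlenbeck processes of variance
$T$. For $\psi\propto e^{-U/2T}$, the end points are harmless because
$\mean{U}_b$ is bounded in time.

A Taylor expansion gives $\mean{w_i}_b\leqslant\bar w(x)+CT$ with
$\bar w\equiv gu/2+u^2/4$. Hence,
\begin{equation*}
  E(p) \leqslant Q_0+CN+\frac NT\lim_{t\to\infty}\frac1t\int_0^t\dd\tau
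  \left[\frac{\dot x^2}{4}+\bar w(x)-p\dot x\right].
\end{equation*}
The choice $x=0$, together with $Q\geqslant Q_0-CN$, shows that
$|E(0)-Q_0|\leqslant CN$. This is the first part of Eq.~\eqref{eq:curv}.

For $p>p_+$, we choose $\dot x=2\sqrt{\bar w+\mu}$, where $\mu>0$ is fixed by
requiring that $\sqrt{\bar w+\mu}$ has the spatial average $p$. The integrand
becomes $-\mu+\dot x(\sqrt{\bar w+\mu}-p)$, and its second term integrates to
zero over each period. From $p\leqslant p_++\sqrt\mu$, we conclude that
\begin{equation*}
  \frac TN[E(0)-E(p)] \geqslant (|p|-p_+)^2-CT \quad\text{for}\quad |p|>p_+.
\end{equation*}
The left hand side is nonnegative for all $p$. The Legendre
transform~\eqref{eq:I} now yields the upper bound in Eq.~\eqref{eq:kink}.

% ---- curvature ----

It remains to bound the curvature $h''(0)=(N\bar v/T)^2/|E''(0)|$. We need a
version of the parabolic bound of Ref.~\cite{ging16}, which can be derived as
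follows. Let $\psi_p>0$ be the lowest eigenfunction of $\hat H_p$, and let
$\mathbf 1\equiv(1,\dots,1)$. Second order perturbation theory gives
\begin{equation}
  \label{eq:second}
  |E''(0)| = \frac2T\min_\chi\int\psi_0^2\,|\mathbf 1+\nabla\chi|^2
\end{equation}
for normalized $\psi_0$, where $\chi$ runs over functions on $M_0$. Put
$\omega\equiv p\mathbf 1+(T/2)\nabla\ln(\psi_p/\psi_{-p})$. Direct
differentiation shows that
\begin{equation*}
  \left(\hat H_0-|\omega|^2/T\right)\sqrt{\psi_p\psi_{-p}}
  = E(p)\sqrt{\psi_p\psi_{-p}}.
\end{equation*}
Since this solution is positive, $\hat H_0-|\omega|^2/T\geqslant E(p)$. Taking
the expectation in $\psi_0$ and using Eq.~\eqref{eq:second}, we find
$p^2|E''(0)|\leqslant2[E(0)-E(p)]$. For $p=p_0$, it follows that
$h''(0)\geqslant\frac12(Ngp_0/T)^2e^{cN/T}$. After lowering $T_\ast$ if
necessary, this is the second part of Eq.~\eqref{eq:curv}, and the proof is
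complete.

% ---- potential ----

As an example, consider the cosine potential of Ref.~\cite{mehl08} with
amplitude $V_0$. Then $\fc=V_0$ and $u=V_0(1-\cos\vhi)$, and the
integrals~\eqref{eq:ppm} become
\begin{gather*}
  p_- = \frac2\pi\sqrt{V_0(f-V_0)}, \\
  p_+ = \frac1\pi\left[\sqrt{V_0(f-V_0)}+f\arcsin\sqrt{V_0/f}\right].
\end{gather*}
The value $p_+$ is the half-width of the plateau of a single particle at
vanishing noise~\cite{proe19,tizo20}. If we let first $N\to\infty$ and then
$T\to0$, Eq.~\eqref{eq:slope} confines the jump in the slope of $h/\mean{\dsm}$
between $2p_-/f$ and $2p_+/f$, for every $\kappa$ and every dimension. For
$f=2V_0$, these bounds are $2/\pi\approx0.64$ and $1/2+1/\pi\approx0.82$. Since
$p_+/p_-\leqslant\sqrt{f/(f-V_0)}$, they agree to leading order for large
forces, where the jump behaves as $(4/\pi)\sqrt{V_0/f}$.

% ---- periodic interactions ----

Both the substrate and the springs matter. For $V=0$, the center of mass
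diffuses freely with a constant drift, and $I(v)=v^2/4$. To examine the role of
the springs, we replace Eq.~\eqref{eq:U} by
\begin{equation}
  \label{eq:rotor}
  U = \sum_iV(\vhi_i)+\sum_{i<j}J_{ij}V_2(\vhi_i-\vhi_j).
\end{equation}
Here, $V$ and $V_2$ are smooth and $2\pi$-periodic, $V_2$ is even, and the
symmetric couplings obey $\sum_j|J_{ij}|\leqslant J$. This class contains
independent particles, driven rotors on any lattice, and the mean-field model of
active rotators~\cite{shin86}. Eqs.~\eqref{eq:gen}, \eqref{eq:H},
\eqref{eq:split}, \eqref{eq:I}, and~\eqref{eq:jensen} carry over to the torus of
$N$ angles.

\emph{For the energy~\eqref{eq:rotor} and all $f>0$ and $T>0$, there is a
constant $R$, which depends only on $V$, $V_2$, $J$, $f$, and $T$, such that for
all $N$ and $v$}
\begin{equation}
  \label{eq:nokink}
  v^2/4 \leqslant I(v) \leqslant R^2v^2/4.
\end{equation}
Every limit of $I$ for $N\to\infty$ is therefore differentiable at $v=0$.

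The lower bound follows from $E(p)\geqslant E(0)-Np^2/T$, which holds because
the symmetric part of $\hat H_p$ is $\hat H_0-Np^2/T$. For the upper bound, note
that each $|F_j|$ is bounded independently of $N$. When a single angle is
changed, so are the sums over $j$ of the absolute changes of $F_j$ and of
$\partial_jF_j$. Hence, $Q$ changes by at most a constant $\Lambda$.

We now apply the Feynman--Kac formula to $\psi_0=e^{E(0)}e^{-\hat H_0}\psi_0$ at
two starting points that differ only in $\vhi_i$. We condition on the end point
of particle $i$ and on the paths of all other particles. The two conditional
weights differ at most by a factor $e^\Lambda$. The two densities of the end
point differ at most by the ratio $r$ of the maximum to the minimum of the heat
kernel on the circle at unit time. Thus, $\psi_0$ varies by at most a factor
$R\equiv re^\Lambda$ along any single angle.

Let $\rho\equiv\psi_0^2$, and let $\bar\rho_i$ be its average over $\vhi_i$, so
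that $\bar\rho_i\leqslant R^2\rho$. In Eq.~\eqref{eq:jensen}, we choose the drift
\begin{equation*}
  b_i = T\partial_i\ln\rho+v\bar\rho_i/\rho.
\end{equation*}
Its probability current $v\bar\rho_i$ is free of divergence. The density $\rho$
is therefore stationary, every particle has the mean velocity $v$, and the cross
term in $\mean{|b|^2}_b$ vanishes. We obtain
\begin{equation*}
  \begin{split}
    E(p) &\leqslant E(0)+\frac{v^2}{4T}\sum_i\int\frac{\bar\rho_i^2}{\rho}
    -\frac{Npv}{T} \\
    &\leqslant E(0)+\frac NT\left(\frac{R^2v^2}{4}-pv\right)
  \end{split}
\end{equation*}
for all $p$ and $v$. With Eq.~\eqref{eq:I}, this proves Eq.~\eqref{eq:nokink}.

% ---- Conclusions ----

To conclude, a true kink at zero entropy production can occur in interacting
systems at positive temperature, but it is not generic. With springs, a net
displacement requires a rearrangement that reaches all $N$ particles. The
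rounding known from a single particle is then suppressed exponentially in $N$,
even in a one-dimensional chain with nearest-neighbor forces. With the periodic
interactions~\eqref{eq:rotor}, one particle can complete a turn on its own, and
the rounding survives at any size. For the elastic lattice, we have bounded the
jump of the slope but not determined it exactly, and we have not computed
$T_\ast$. Our argument uses $f>\fc$ through Eq.~\eqref{eq:wbounds}. Whether the
singularity extends to forces at and below the critical one, where metastable
states compete, is left open.

% ---- References ----

\end{document}
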